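# Einstein–Cartan gravity, Asymptotic Safety to all orders in the torsion, and the irrelevance of the Immirzi parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the functional renormalization group flow of Einstein–Cartan gravity in an infinite dimensional truncation: the Einstein–Hilbert action plus an arbitrary, possibly parity violating potential for the 24 torsion components. The flow equation is evaluated covariantly and with no approximation besides the truncation. A Legendre transformation from the spin connection to the spin current makes it triangular. We prove that every fixed point with positive Newton and cosmological constants extends uniquely to all orders in the spin current, that the resulting series converges near the origin, and that it conserves parity. All critical exponents of the torsion sector are found in closed form. They are negative for every admissible cutoff profile and every harmonic gauge with $0<\alpha\le1$. The ultraviolet critical manifold therefore has at most two dimensions, and the Immirzi parameter is not a free parameter. In this scheme we also establish the Immirzi independence of the beta function coefficients conjectured by Daum and Reuter.

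## 1 Introduction

Asymptotic Safety defines quantum gravity by renormalization group (RG) trajectories that start at a non-Gaussian fixed point (NGFP) [2]. The free parameters of such a theory are coordinates on the ultraviolet critical manifold $\mathscr S_{\rm UV}$. They are usually counted with the functional RG equation (FRGE) for the effective average action [3, 4], truncated to finitely many couplings. This leaves open whether the omitted couplings destroy the fixed point or add relevant directions.

The question is pressing when the vielbein and the spin connection are independent fields. Infinitely many invariants can then be built from the torsion without using any derivative. The Holst action [5], with its Immirzi parameter $\gamma$, contains just two of them.

Daum and Reuter [1] found NGFPs for the three couplings of the Holst action. They used a proper-time approximation, a cutoff built from partial derivatives, and an auxiliary mass parameter. Their beta functions have poles at $\gamma=\pm1$, and at several fixed points the sign of the Immirzi exponent depends on the gauge. They conjectured that the poles are artifacts, and that two coefficient functions $f^{(\pm)}$ are in fact independent of $\gamma$.

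Harst and Reuter [6] treated the same three couplings with a Wegner–Houghton type approximation and examined the ambiguity of projecting onto them. One-loop calculations were done in [7–9]. In metric variables, Pagani and Percacci [10] obtained the one-loop running of all terms quadratic in torsion and non-metricity. They found that the Holst form is not preserved, and that in pure gravity these couplings are zero or infinite at the fixed points. Reuter and Schollmeyer [11] applied the FRGE to the parity-even Holst terms in metric and torsion variables. Gies and Salek [12] reduced the connection by its field equation. None of these flows includes a torsion potential beyond second order.

Here we include the whole potential and obtain the following results.

**(i)** Every NGFP of the Newton and cosmological couplings with $g^*,\lambda^*>0$ has exactly one extension to a power series in the spin current. This series converges near the origin and is parity even.

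**(ii)** All its torsion exponents are given by the closed formula (5.7), and all are negative. This holds for every admissible cutoff profile and all gauge parameters $0<\alpha\le1$.

**(iii)** Every trajectory emanating from the fixed point conserves parity at all scales.

For $\alpha=1$ we show that the NGFP assumed in (i) exists, and we give an example with exactly two relevant directions.

Section 2 introduces the classical actions and the spin current. Section 3 sets up the FRGE and reduces it exactly. The Hessian and the beta functions of the truncation are derived in Sections 4 and 5. Section 6 contains the proofs of (i)–(iii) and the comparison with [1], and Section 7 a summary. Two tensor contractions are left to the Appendix.

## 2 The Classical Theory

### 2.1 Field content

We work in four Euclidean dimensions with an invertible vielbein, and write $\omega^{ab}{}_\mu=\omega(e)^{ab}{}_\mu+e^c{}_\mu K_{cab}$. The torsion free connection $\omega(e)$, contracted with any $J^\mu{}_{ab}=-J^\mu{}_{ba}$, is

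$$J\cdot\omega(e)=J^\mu{}_{ab}\big[e^{a\nu}(\partial_\mu e^b{}_\nu-\partial_\nu e^b{}_\mu)-e^{a\rho}e^{b\sigma}(\partial_\rho e_{c\sigma})\,e^c{}_\mu\big].\tag{2.1}$$

The contorsion $K$ takes values in the $SO(4)$ representation

$$\mathbb R^4\otimes\Lambda^2\mathbb R^4=(\tfrac32,\tfrac12)\oplus(\tfrac12,\tfrac32)\oplus2\,(\tfrac12,\tfrac12).$$

There are therefore $1+1+3=5$ quadratic invariants. There is no invariant of odd degree, since $-\mathbb 1\in SO(4)$.

For $X$ in this space let $X_t,X_v,X_s$ be its tensor, trace and totally antisymmetric parts. Put $I_1=X_{cab}X_{cab}$, $I_2=X_{cab}X_{acb}$ and $I_3=X_{aab}X_{ccb}$. Our basis of quadratic invariants is

$$\begin{aligned}
O_1&=I_1=X_t^2+X_v^2+X_s^2, & \tilde O_1&=X\cdot\star X,\\
O_2&=I_2+I_3-\tfrac12I_1=\tfrac32(X_v^2-X_s^2),\\
O_3&=I_2-I_3=\tfrac12X_t^2-X_v^2-X_s^2\equiv X\cdot QX,\quad & \tilde O_3&=X\cdot Q\star X.
\end{aligned}\tag{2.2}$$

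Here $\star$ dualizes the last two indices. It commutes with $Q$, and $Q^{-1}=1+2Q$.

### 2.2 Actions and the spin current

We consider the actions

$$\Gamma[e,\omega]=\Gamma_{\rm EH}[e]+\int d^4x\,e\,V(K),\qquad\Gamma_{\rm EH}=\frac1{16\pi G}\int d^4x\,e\,\big(2\Lambda-R(e)\big),\tag{2.3}$$

where $V$ is an $SO(4)$ invariant power series with $V(0)=0$. Up to a surface term, the Holst action is the case $V=-(16\pi G)^{-1}K\cdot Q(1-\star/\gamma)K$ [7].

If the quadratic part of $V$ is nondegenerate, we can trade $\omega$ for the spin current density $J=\delta\Gamma/\delta\omega$. This gives

$$\tilde\Gamma[e,J]\equiv\Gamma-\int J\cdot\omega=\Gamma_{\rm EH}[e]-\int d^4x\,J\cdot\omega(e)+\int d^4x\,e\,U(\mathcal J),\tag{2.4}$$

where $\mathcal J_{cab}=e^{-1}e_{c\mu}J^\mu{}_{ab}=\partial V/\partial K_{cab}$ and $U=V-\mathcal J\cdot K$. The map $V\mapsto U$ is a bijection between series with nondegenerate quadratic part. By the inverse function theorem it preserves convergence near the origin. For the Holst action,

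$$U_{\rm Ho}=\frac{4\pi G}{\gamma^2-1}\Big[\gamma^2(O_1+2O_3)+\gamma(\tilde O_1+2\tilde O_3)\Big].\tag{2.5}$$

We use $U$ as the coordinate on theory space, and we also admit degenerate $U$, for which some torsion components are frozen. One chart then covers both $\gamma=0$ and $\gamma=\infty$. Actions with degenerate $V''(0)$, such as $\gamma=\pm1$, lie at infinity.

## 3 Effective Average Action and Theory Space

### 3.1 Gauge fixing, ghosts and cutoff

Both $e$ and $\omega$ are split linearly into background and fluctuation, with $e=\bar e+\varepsilon$. We fix the frame rotations sharply by $\varepsilon_{[ab]}=0$, and the diffeomorphisms by

$$\Gamma_{\rm gf}=\frac{Z_k}{\alpha}\int d^4x\,\bar e\,\big(\bar D^\nu\varepsilon_{\mu\nu}-\tfrac12\bar D_\mu\varepsilon^\nu{}_\nu\big)^2,\qquad Z_k=\frac1{8\pi G_k},\quad0<\alpha\le1.\tag{3.1}$$

Here $\bar D$ is the Levi-Civita derivative of $\bar e$. The ghost action is constructed as in [1], with $\omega(\bar e)$ as the background connection.

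At $\varepsilon=0$ the symmetric part of $\varepsilon$ is inert under frame rotations, so the Faddeev–Popov operator is triangular. Its diagonal blocks are $-\bar D^2-\overline{\rm Ric}$ and an algebraic block for the frame ghosts.

As in [10], fields that do not propagate receive no cutoff. Thus $\mathcal R_k[\bar e]$ acts only on $\varepsilon$ and on the diffeomorphism ghosts. It is background covariant and needs no auxiliary mass.

### 3.2 Exact reduction of the flow equation

Let $\phi$ denote all dynamical fields other than $\omega$, and let $t=\ln k$. In the FRGE

$$\partial_t\Gamma_k=\tfrac12{\rm STr}\big[(\Gamma_k^{(2)}+\mathcal R_k)^{-1}\partial_t\mathcal R_k\big]$$

only the $\phi\phi$ block of the inverse is needed. This block equals $(\Gamma_{\phi\phi}-\Gamma_{\phi\omega}\Gamma_{\omega\omega}^{-1}\Gamma_{\omega\phi}+\mathcal R_k)^{-1}$.

Now let $\tilde\Gamma_k[\phi,J]$ be the Legendre transform in $\omega$. Differentiating $\Gamma_\omega=J$ at fixed $J$ gives $\delta\omega/\delta\phi=-\Gamma_{\omega\omega}^{-1}\Gamma_{\omega\phi}$. The Schur complement above is therefore $\tilde\Gamma_{\phi\phi}$. Since also $\partial_t\tilde\Gamma_k|_J=\partial_t\Gamma_k|_\omega$, we obtain

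$$\partial_t\tilde\Gamma_k[\phi,J]=\tfrac12{\rm STr}\big[(\tilde\Gamma_{k,\phi\phi}+\mathcal R_k)^{-1}\partial_t\mathcal R_k\big].\tag{3.2}$$

*Wherever the Legendre transform exists, the Einstein–Cartan flow with this cutoff is the flow of tetrad gravity in the presence of an external field $J$.* No truncation has been made so far. Setting $J=0$ maps each such fixed point to a fixed point of the tetrad theory.

The Schur complement was used at one loop in [7], and keeping a source as a spectator is the usual method for composite operators [15]. The gain from combining them is that the right-hand side of (3.2) contains no functional derivative with respect to $J$.

## 4 The Structure of the Hessian Operator

Our truncation is (2.3) with running $G_k$, $\Lambda_k$ and $V_k$, together with (3.1) and the classical ghost action. As in [1], the flow is evaluated at vanishing fluctuations. A sphere with $J=0$ determines the running of $G_k$ and $\Lambda_k$. Flat space with arbitrary constant $J$ determines that of $U_k$. We set

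$$g=k^2G_k,\quad\lambda=\Lambda_k/k^2,\quad\eta=\partial_t\ln G_k,\quad j=\mathcal J/k^3,\quad u(j)=U_k/k^4=\sum_{n=2,4,\dots}u_n(j),$$

with $u_n$ homogeneous of degree $n$.

### 4.1 The free part

**(A)** We equip the symmetric matrices with the product $\langle x,y\rangle={\rm tr}(xy)$. Let $\Pi_T$ and $\Pi_S$ project on their traceless and trace parts, and let $C=\Pi_T-\Pi_S$. For $\alpha=1$ the Hessian of $\Gamma_{\rm EH}+\Gamma_{\rm gf}$ on a sphere is [13, 14]

$$Z_k\big[\Pi_T(-\bar D^2+\tfrac5{12}\bar R-\Lambda_k)-\Pi_S(-\bar D^2+\tfrac14\bar R-3\Lambda_k)\big].\tag{4.1}$$

Adding the remainder of (3.1), the Hessian on flat space for any $\alpha$ is $Z_k[p^2\mathcal K+\Lambda_k(3\Pi_S-\Pi_T)]$, where

$$\langle x,\mathcal Kx\rangle=\langle x,Cx\rangle+2(\alpha^{-1}-1)\,|(Cx)\hat p|^2,\qquad\hat p=p/|p|.$$

Thus $\mathcal K=1$ on the five transverse traceless modes and $\mathcal K=1/\alpha$ on the three vector modes. On the two scalar modes, traceless and pure trace,

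$$\mathcal K=\frac1{2\alpha}\begin{pmatrix}3-\alpha&-\sqrt3(1-\alpha)\\-\sqrt3(1-\alpha)&1-3\alpha\end{pmatrix}.$$

**(B)** On flat space we choose $\mathcal R_k=Z_kk^2R^{(0)}(z)\,\mathcal K$, with $z=p^2/k^2$, and $k^2R^{(0)}(z)$ for the ghosts. We call the profile $R^{(0)}$ *admissible* if:

- it is Lipschitz and non-increasing, with $R^{(0)}(0)=1$;
- it and its derivative decay faster than any power;
- $P(z)\equiv z+R^{(0)}(z)\ge1$.

The exponential profile $z/(e^z-1)$ and the optimized profile [16] are admissible. We define

$$N_\eta=(1-\tfrac\eta2)R^{(0)}-zR^{(0)\prime},\qquad\Phi^p_n(w;\eta)=\int_0^\infty dz\,\frac{z^{n-1}N_\eta}{(P+w)^p}.\tag{4.2}$$

Note that $N_{-2}\ge N_0\ge0$.

**(C)** The dimensionless propagator is $\mathcal G=[P\mathcal K+\lambda(3\Pi_S-\Pi_T)]^{-1}$. The scalar block of $\mathcal G^{-1}$ has the determinant

$$-\alpha^{-1}(P^2-4\lambda P+3\alpha\lambda^2)=-\alpha^{-1}(P-m_+\lambda)(P-m_-\lambda),$$

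with $m_\pm=2\pm s$ and $s=\sqrt{4-3\alpha}$. Taking $\partial_P\ln\det\mathcal G^{-1}$ gives

$${\rm tr}(\mathcal{KG})=\sum_{i=1}^{10}\frac1{P-m_i\lambda},\qquad(m_i)=(1,1,1,1,1,\alpha,\alpha,\alpha,m_-,m_+).\tag{4.3}$$

The first nine $m_i$ lie in $(0,1]$, while $m_+\ge3$. The flow is defined for $\lambda<1/m_+$, which we assume throughout. Inverting the scalar block and taking partial fractions gives

$$-{\rm tr}(\Pi_S\mathcal G)=\frac{\frac12(3-\alpha)P-\alpha\lambda}{(P-m_+\lambda)(P-m_-\lambda)}=\frac1{12}\Big[\frac{(4+\delta)m_+}{P-m_+\lambda}-\frac{\delta\,m_-}{P-m_-\lambda}\Big],\qquad\delta=\frac{(s-1)^2}s.\tag{4.4}$$

### 4.2 The interaction part

The two $J$-dependent terms of (2.4) give one vertex each.

**(A)** For $e=\mathbb 1+\varepsilon$ with symmetric $\varepsilon$, the second order part of (2.1) is

$$J_{mab}\big[-\varepsilon_{ac}\partial_m\varepsilon_{bc}+2\varepsilon_{ac}\partial_c\varepsilon_{bm}+\varepsilon_{bc}\partial_a\varepsilon_{mc}-\varepsilon_{mc}\partial_a\varepsilon_{bc}\big].$$

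For constant $J$ the last two terms agree after an integration by parts. The Hessian of $-\int J\cdot\omega(e)$ therefore has the symbol $-i\Omega_p(J)$, where $\Omega_p$ is the antisymmetric form

$$\Omega_p(x,y)=J_{mab}\big\{-p_m[x,y]_{ab}-2p_b[x,y]_{am}+2(xp)_ay_{bm}-2(yp)_ax_{bm}\big\}.\tag{4.5}$$

**(B)** The term of degree $n$ in $eU$ is proportional to $(\det e)^{1-n}u_n(ej)$, where the matrix $e$ acts on the first index of $j$ only. This is an action of $GL(4)$, with generators

$$D_x=L_x+(1-n)\,{\rm tr}\,x,\qquad L_x=x_{cd}\,j_{dab}\frac{\partial}{\partial j_{cab}}.$$

Since $\mathbb 1+x=\exp(x-\frac12x^2+\dots)$, the Hessian is the quadratic form

$$H[u_n](x,x)=(D_x^2-D_{x^2})\,u_n.\tag{4.6}$$

It has the same degree in $j$ as $u_n$. This property makes the flow triangular.

## 5 Block Structure of the Flow Equation

### 5.1 The beta functions

Put $X=8\pi g\,\big(H[u]-i\sqrt z\,\Omega_{\hat p}(j)\big)$, and let $\langle\cdots\rangle$ denote the average over $\hat p$. On flat space the vielbein trace in (3.2), per unit volume, is

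$$\frac{k^4}{16\pi^2}\int_0^\infty dz\,zN_\eta\,\big\langle{\rm tr}\big[\mathcal K(\mathcal G^{-1}+X)^{-1}\big]\big\rangle.$$

We expand in $X$. The zeroth order renormalizes $\Lambda_k/G_k$. At first order $\Omega$ averages to zero, and Schur's lemma allows us to write

$$\frac g{2\pi}\int_0^\infty dz\,zN_\eta\,\langle\mathcal{GKG}\rangle=a\,\Pi_T-b\,\Pi_S.\tag{5.1}$$

With $\mathsf Tu={\rm tr}(\Pi_TH[u])$ and $\mathsf Su={\rm tr}(\Pi_SH[u])$, the complete system is

$$\boxed{\begin{aligned}
\partial_tg&=(2+\eta)g,\qquad\eta=-\frac g\pi B(\lambda,\eta),\\
\partial_t\lambda&=(\eta-2)\lambda+\frac g{2\pi}A(\lambda,\eta),\\
\partial_tu&=-\hat\Theta u+\mathcal N[u],\qquad\hat\Theta=4-3\,j\cdot\partial_j+a\,\mathsf T-b\,\mathsf S,
\end{aligned}}\tag{5.2}$$

where

$$\begin{aligned}A&=\sum_{i=1}^{10}\Phi^1_2(-m_i\lambda;\eta)-8\,\Phi^1_2(0;0),\\
\mathcal N[u]&=\frac1{16\pi^2}\sum_{r\ge2}(-1)^r\int_0^\infty dz\,zN_\eta\,\big\langle{\rm tr}[\mathcal{KG}(X\mathcal G)^r]\big\rangle.\end{aligned}\tag{5.3}$$

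The series $\mathcal N[u]$ is real, since complex conjugation amounts to $\hat p\to-\hat p$. Every factor $X$ has degree at least one in $j$. Hence *the degree $n$ part of $\mathcal N[u]$ depends only on the $u_m$ with $m<n$, and the equations for $g$ and $\lambda$ do not involve $u$.*

Only $B$ depends on how the cutoff is extended to curved space, and we need its form only for $\alpha=1$. There each operator has the form $-\bar D^2+c\bar R+wk^2$. We take $-\bar D^2+\vartheta c\bar R$ as the argument of the cutoff, with $\vartheta=0$ (type I) or $\vartheta=1$ (type II) [14]. The first two heat kernel coefficients give

$$\begin{aligned}B&=9F(\tfrac5{12},-\lambda,\eta)+F(\tfrac14,-3\lambda,\eta)-8F(-\tfrac14,0,0),\\
F(c,w,\eta)&=(\vartheta c-\tfrac16)\,\Phi^1_1(w;\eta)+(1-\vartheta)\,c\,\Phi^2_2(w;\eta).\end{aligned}\tag{5.4}$$

### 5.2 The spectrum of $\hat\Theta$

**(A)** Let $q(m)=\frac g{2\pi}\,m\,\Phi^2_2(-m\lambda;\eta)$. The identity $\partial_\lambda{\rm tr}(\mathcal{KG})={\rm tr}[(\Pi_T-3\Pi_S)\mathcal{GKG}]$ and (4.3) give $9a+3b=\sum_iq(m_i)$. The identity $\mathcal{GKG}=-\partial_P\mathcal G$ and (4.4) give $b$. The result is

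$$a=\xi_T-d,\qquad b=\xi_S+3d,\tag{5.5}$$

$$\xi_T=\frac19\sum_{i=1}^9q(m_i),\qquad\xi_S=\frac13q(m_+),\qquad d=\frac\delta{36}\big[q(m_+)-q(m_-)\big].$$

For $g>0$, $\lambda\ge0$ and $\eta=-2$, the ratio $q(m)/m$ is positive and non-decreasing. Therefore $d\ge0$ and $\xi_S\ge\xi_T>0$.

**(B)** For a homogeneous polynomial $f$, let $\|f\|$ be the Euclidean norm of its symmetric coefficient tensor. In the corresponding inner product $L_x$ is self-adjoint for symmetric $x$. We use three standard facts [17].

1. The polynomials of degree $n$ on $\mathbb R^4\otimes\mathbb R^6$ decompose as $\bigoplus_\nu S_\nu(\mathbb R^4)\otimes S_\nu(\mathbb R^6)$. Here $S_\nu$ is the Schur functor, and $\nu$ runs over the partitions of $n$ into at most four parts.
2. The Casimir $\sum E_{ab}E_{ba}$ of $gl(4)$ equals $\sum_i\nu_i(\nu_i+5-2i)$ on $S_\nu(\mathbb R^4)$.
3. The sum $-\sum L_y^2$ over an orthonormal basis of antisymmetric matrices equals $\ell_+(\ell_++1)+\ell_-(\ell_-+1)$ on the $SO(4)$ type $(\ell_+,\ell_-)$.

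The spins $\ell_\pm$ refer to rotations of the first index alone, so they need not vanish on invariant polynomials.

The sum of $L_x^2$ over an orthonormal basis of symmetric matrices is the difference of these two Casimirs. The element $x=\frac12\mathbb 1$ contributes $n^2/4$ to it. The nine traceless basis elements satisfy $\sum x^2=\frac94\mathbb 1$, and $D_{\mathbb 1}=4-3n$. By (4.6), $\mathsf T$ and $\mathsf S$ are thus diagonal in a fixed orthogonal basis, with eigenvalues

$$\begin{aligned}T_{\nu\ell}&=\sum_i\nu_i(\nu_i+5-2i)-\sum_\pm\ell_\pm(\ell_\pm+1)-\frac{n^2}4+\frac94(3n-4),\\
S_n&=\frac34(3n-4)(n-1).\end{aligned}\tag{5.6}$$

The eigenvalues of $\hat\Theta$ are therefore

$$\boxed{\Theta_{\nu\ell}=4-3n+a\,T_{\nu\ell}-b\,S_n}\tag{5.7}$$

On invariant polynomials, the multiplicity of $(\nu,\ell_+,\ell_-)$ is the product of the multiplicities of $(\ell_+,\ell_-)$ in $S_\nu(\mathbb R^4)$ and in $S_\nu(\Lambda^2\mathbb R^4)$.

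Since $L_x^2\ge0$, and the $gl(4)$ Casimir is at most $n^2+3n$, we have

$$0\le T_{\nu\ell}\le\bar T_n\equiv\tfrac14(3n^2+39n-36).\tag{5.8}$$

## 6 Analysis of the RG Flow

### 6.1 The $(\lambda,g)$ subsystem

A NGFP has $\eta=-2$, and hence

$$\frac{g^*}{2\pi}=\frac1B=\frac{4\lambda^*}A.\tag{6.1}$$

This subsystem is the tetrad flow of [13, 14] without the frame ghost term. For completeness we show that it has a solution with $g^*,\lambda^*>0$ for $\alpha=1$, $\vartheta=0$ and any admissible profile.

At $\lambda=0$ we have $4\lambda B-A<0$. Now let $\epsilon=1-3\lambda\to0^+$, and put $D=P-3\lambda$, so that $\epsilon\le D\le z+\epsilon$. Only the trace mode becomes singular.

Since $N_{-2}\ge2(1-z)$, the integral $\Phi\equiv\Phi^2_2(-3\lambda;-2)$ diverges. For $z\ge3\epsilon$ we have $D\le4z/3$, so

$$\frac z{4D^2}-\frac1{6D}\ge\frac z{36D^2}.$$

The integral of $N_{-2}/D$ over $z<3\epsilon$ stays bounded. Hence $B\ge\Phi/36-{\rm const}$. The Cauchy–Schwarz inequality gives $A=O(\sqrt\Phi)$.

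So $4\lambda B-A$ tends to $+\infty$, and it has a zero in $(0,\frac13)$. There $A>0$, and thus $g^*>0$.

In Sections 6.2–6.4, $(g^*,\lambda^*)$ is any fixed point with $g^*,\lambda^*>0$, for any $0<\alpha\le1$ and any admissible profile. The form of $B$ will not be used.

### 6.2 The sign of the torsion exponents

By (5.5) and (5.8),

$$\Theta_{\nu\ell}\le\bar\Theta_n\equiv4-3n+\xi_T\bar T_n-\xi_SS_n.$$

The quantum correction in $\bar\Theta_n$ is proportional to $g^*$, and could a priori outweigh the canonical term. The fixed point condition for $\lambda$ prevents this.

**(A) Second order.** Here $\bar\Theta_2=-2+\frac{27}2\xi_T-\frac32\xi_S$. Put $y_i=m_i\lambda^*/P\in(0,1)$ and $d\mu=zN_{-2}\,dz/P$. Since $N_0\le N_{-2}$, eqs. (5.3) and (6.1) give

$$A\ge\int d\mu\,\Big[\sum_{i=1}^{10}\frac1{1-y_i}-8\Big]>0,\qquad q(m_i)=\frac4A\int d\mu\,\frac{y_i}{(1-y_i)^2}.$$

Inserting both relations, we obtain

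$$\frac A2\,\bar\Theta_2\le\int d\mu\,\Big[\sum_{i=1}^9\frac{y_i(2+y_i)}{(1-y_i)^2}-1-\frac1{(1-y_{10})^2}\Big].\tag{6.2}$$

Let $x=y_{10}/3\in(0,\frac13)$. For $i\le9$ we have $y_i\le x$, and $y(2+y)/(1-y)^2$ is increasing. The integrand is therefore at most $-h(x)$, where

$$h(x)=1+\frac1{(1-3x)^2}-\frac{9x(2+x)}{(1-x)^2}.$$

With $w=6x-1\in(-1,1)$, expansion gives

$$18(1-x)^2(1-3x)^2\,h(x)=(1+w)+w^2(22-15w-w^2)>0.$$

This proves $\bar\Theta_2<0$.

**(B) Higher orders.** For $n\ge2$ we have $4\bar T_n\le(3n-4)(n+25)$, the difference being $32(n-2)$. Consequently

$$\frac{\bar\Theta_n}{3n-4}\le-1+\frac{n+25}4\,\xi_T-\frac{3(n-1)}4\,\xi_S=\frac{\bar\Theta_2}2+\frac{n-2}4(\xi_T-3\xi_S).$$

Using $\xi_S\ge\xi_T$ and $3n-4\ge n$, we arrive at

$$\boxed{\Theta_{\nu\ell}\le-\tfrac12(3n-4)\big[\,|\bar\Theta_2|+(n-2)\xi_S\big]\le-\kappa\,n^2}\tag{6.3}$$

where $\kappa=\frac12\min(|\bar\Theta_2|/2,\xi_S)>0$.

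### 6.3 The fixed point potential

By (6.3), $\hat\Theta$ is invertible in each degree. The equation $u=\hat\Theta^{-1}\mathcal N[u]$ thus determines $u^*_2,u^*_4,\dots$ recursively and uniquely. It remains to prove convergence.

The norm of Section 5.2 satisfies $|f(j)|\le\|f\|\,|j|^n$. It also satisfies $\|ff'\|\le\|f\|\,\|f'\|$, because symmetrization is an orthogonal projection (cf. [18]). For $\rho>0$ define

$$|f|_\rho=\sum_n\rho^n\|f_n\|,\qquad|u|_{\rho,2}=\sum_nn^2\rho^n\|u_n\|.$$

For matrices we add the norms of the entries. Then $|\cdot|_\rho$ is submultiplicative.

On polynomials of degree $n$ the operator $L_x$ has norm at most $n\|x\|$. So (4.6) gives $|H[u]|_\rho\le{\rm const}\,|u|_{\rho,2}$. Moreover $(1+\sqrt z)\,\mathcal G$ is bounded, since $P\ge\max(1,z)$ and $m_+\lambda^*<1$. Hence

$$|X\mathcal G|_\rho\le C_1\big(\rho+|u|_{\rho,2}\big),$$

with $C_1$ independent of $z$, $\hat p$ and $\rho$.

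Take $4C_1\rho\le1$, and consider the ball $|u|_{\rho,2}\le\rho$ in the Banach space of real invariant series without constant term. Summing the geometric series in (5.3), we find on this ball

$$|\mathcal N[u]|_\rho\le C_2\,\rho^2,\qquad|\mathcal N[u]-\mathcal N[u']|_\rho\le C_2\,\rho\,|u-u'|_{\rho,2},\tag{6.4}$$

with $C_2$ independent of $\rho$.

The quadratic growth in (6.3) compensates the two derivatives in $H$, since it gives $|\hat\Theta^{-1}f|_{\rho,2}\le\kappa^{-1}|f|_\rho$. For $C_2\rho<\kappa/2$, the map $\hat\Theta^{-1}\mathcal N$ is therefore a contraction of the ball into itself. Its fixed point must be the series $u^*$.

Finally, (5.2) contains no Levi-Civita tensor, so it commutes with reflections. By uniqueness $u^*$ is reflection invariant. We conclude:

*Over $(g^*,\lambda^*)$ there is exactly one formal fixed point potential $u^*$. It converges for $|j|\le\rho$, and it is parity even.*

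### 6.4 The UV critical manifold

From here on we assume, as is needed to define the flow, that the linear equation for $\eta$ is solvable at the fixed point. This means $B(\lambda^*,0)\neq0$, which is automatic for (5.4) with $\vartheta=1$.

**(A) The linearized flow.** The derivative $\mathcal N'[u^*]$ strictly raises the degree. The stability operator is thus block triangular in the order $(g,\lambda),u_2,u_4,\dots$. A similar structure is known at Gaussian matter fixed points of scalar theories [19]; here it occurs at an interacting potential.

The lowest nonzero component of an eigenperturbation is an eigenvector of a diagonal block. Conversely, let $\theta$ be an exponent of a diagonal block. Choose $n_0$ so large that this block is included and $|\Theta_{\nu\ell}-\theta|\ge\kappa n^2/2$ for $n>n_0$. The finite matrix cut off at degree $n_0$ has an eigenvector with exponent $\theta$. Its higher components are then given by a Neumann series, which converges by (6.4) and $C_2\rho<\kappa/2$.

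*The critical exponents are precisely the two of the $(\lambda,g)$ subsystem and the negative numbers (5.7).*

**(B) The nonlinear flow.** Let $(g_k,\lambda_k)$ approach the fixed point as $k\to\infty$. In the fixed eigenbasis of Section 5.2, each coefficient $y$ of $u_n$ obeys

$$\partial_ty=-\Theta(t)\,y+f(t).$$

Here $\Theta(t)$ tends to a negative limit, and $f$ depends only on $g$, $\lambda$ and coefficients of lower degree. Suppose inductively that $f$ has a limit. Every nonzero homogeneous solution grows exponentially, so the only solution bounded at $t\to\infty$ is

$$y(t)=-\int_t^\infty dt'\,f(t')\exp\int_t^{t'}\Theta(t'')\,dt''.\tag{6.5}$$

It tends to its fixed point value, which completes the induction.

Each asymptotically safe $(\lambda,g)$ trajectory therefore carries exactly one series $u_k$ whose coefficients stay bounded in the UV. The mirror image of this series is bounded too, so the two coincide.

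*Hence $\dim\mathscr S_{\rm UV}\le2$, and on $\mathscr S_{\rm UV}$ all parity violating couplings vanish at every scale.* In particular, the coefficient of the Immirzi term is zero.

### 6.5 The quadratic couplings and the Holst action

**(A)** Let $\alpha=1$, and write $u_2=c_1O_1+c_2O_2+c_3O_3+\tilde c_1\tilde O_1+\tilde c_3\tilde O_3$. Exchanging the first indices of the two factors $j$ swaps $I_2$ and $I_3$. With respect to this pair of indices, $O_1$ is a trace, $O_2$ is symmetric traceless, and $O_3$ is antisymmetric. Inserting $\star$ does not change these types. So (5.7) gives

$$\Theta_1=-2+\tfrac{27}2a-\tfrac32b,\qquad\Theta_2=-2+\tfrac{19}2a-\tfrac32b,\qquad\Theta_3=-2+\tfrac{15}2a-\tfrac32b.$$

The quadratic part of $\mathcal N$ contains two vertices $\Omega$. It equals $g^2(\sigma_TM_{TT}-\sigma_SM_{TS})$, where

$$\sigma_T=\int_0^\infty\frac{z^2N_\eta\,dz}{(P-\lambda)^3},\qquad\sigma_S=\int_0^\infty\frac{z^2N_\eta\,(2P-4\lambda)\,dz}{(P-\lambda)^2(P-3\lambda)^2},$$

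and the contractions $M_{TT}$ and $M_{TS}$ are given in (A.1). Thus

$$\begin{aligned}
\partial_tc_1&=-\Theta_1c_1+g^2(21\sigma_T-\tfrac32\sigma_S),\qquad&\partial_t\tilde c_1&=-\Theta_1\tilde c_1,\\
\partial_tc_2&=-\Theta_2c_2-2g^2\sigma_S,\\
\partial_tc_3&=-\Theta_3c_3+g^2(15\sigma_T+\tfrac32\sigma_S),&\partial_t\tilde c_3&=-\Theta_3\tilde c_3.
\end{aligned}\tag{6.6}$$

The Holst action has $c_2=0$, whereas $c_2^*>0$. So the fixed point is never of Holst type, in accord with the one-loop instability found in [10]. The source terms in (6.6) come from $J\cdot\omega(e)$. This vertex is absent when the contorsion is the independent field, which explains why finite nonzero fixed point values required fermions in [10].

**(B)** One may define a running $\gamma_k$ by matching either parity-odd coupling to (2.5), that is, by $\tilde c_i\propto g\gamma/(\gamma^2-1)$. Then

$$\partial_t\gamma=(2+\eta+\Theta_i)\,\frac{\gamma(\gamma^2-1)}{\gamma^2+1},\qquad i=1\text{ or }3.$$

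This has no pole. It is invariant under $\gamma\to1/\gamma$ for every $\lambda$, while in [1, 6] such a duality was seen for $\lambda=0$.

### 6.6 The conjecture of Daum and Reuter

A different projection is used in [1]. There $\bar e$ is constant, and $\omega^{ab}{}_\mu=\frac12n^{(\pm)ab}v_\mu(x)$ with $\star n^{(\pm)}=\pm n^{(\pm)}$. For the Holst action, the part of the integrand of the trace that is linear in $\partial v$ is written as

$$k^2\big(f^{(+)}\mp f^{(-)}/\gamma\big)\,n^{(\pm)ab}\partial_av_b,$$

which leads to $\beta_\gamma=16\pi g\gamma\,(f^{(-)}-f^{(+)})$.

Let us apply this projection to (3.2), taking the diagonal of the kernel as the integrand. On these backgrounds

$$J=-(8\pi G)^{-1}(1\mp1/\gamma)\,QK.$$

The potential $U$ starts at second order, so only the vertex from $J\cdot\omega(e)$ contributes. This vertex, the propagator and the cutoff contain neither $\gamma$ nor the orientation. The coefficient is therefore $(1\mp1/\gamma)f$, with the same $\gamma$-independent $f$ for both signs.

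*Thus $f^{(+)}=f^{(-)}$, and both are independent of $\gamma$, for all $\lambda$ and $\alpha$.*

For the present cutoff and truncation this proves the conjecture of [1]. It also proves the equality of the two coefficients, which was suggested there for $\lambda=0$ and expected to fail otherwise.

The terms linear in $\partial v$ are total derivatives, however. So the $\beta_\gamma$ of [1], which vanishes here, refers to surface terms. The running in the bulk is given by (6.6).

### 6.7 An explicit fixed point

Take $\alpha=\vartheta=1$ and $R^{(0)}=(1-z)\,\theta(1-z)$. Then

$$A=\Big(\frac12-\frac\eta{12}\Big)\Big(\frac9{1-\lambda}+\frac1{1-3\lambda}\Big)-4,\qquad B=\Big(1-\frac\eta4\Big)\Big(\frac{9/4}{1-\lambda}+\frac{1/12}{1-3\lambda}\Big)+\frac{10}3,$$

and (6.1) becomes

$$120\lambda^3-247\lambda^2+90\lambda-8=0.$$

The smallest root lies between $0.1369$ and $0.1370$. (A second root, near $0.30$, is close to the pole at $\frac13$.) At the smallest root, the stability matrix in $(\ln g,\lambda)$ has the rows $(-2.452,\,-1.845)$ and $(0.544,\,-2.150)$. The closed formulas above give:

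| Quantity | Value |
|---|---|
| $\lambda^*,\ g^*$ | $0.137,\ \ 0.843$ |
| $a,\ b$ | $0.1200,\ \ 0.2575$ |
| exponents of $(\lambda,g)$ | $2.30\pm0.99\,i$ |
| $\Theta_1$ (twice), $\Theta_2$, $\Theta_3$ (twice) | $-0.77,\ \ -1.25,\ \ -1.49$ |
| largest exponent with $n\ge4$ | $-7.59$ |
| $c_1^*,\ c_2^*,\ c_3^*$ | $-9.37,\ \ 2.67,\ \ -6.32$ |

The form $u_2^*\approx-12.5\,j_t^2+0.96\,j_v^2-7.04\,j_s^2$ is nondegenerate. The Legendre transformation can therefore be inverted. We obtain a fixed point action (2.3) with a potential $V^*(K)$ that is analytic near $K=0$, and with *exactly two relevant directions*.

The attractivity in the $(\lambda,g)$ plane is a property of the tetrad flow and is known to depend on the scheme [13, 14]. The signs in (6.3) are the same in all the schemes considered here.

## 7 Summary

We have extended the RG flow of Einstein–Cartan gravity from the Holst action to an arbitrary torsion potential. The following picture emerged.

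**(i)** With the spin current as the variable, the FRGE is that of tetrad gravity with an external field. In the truncation it is triangular.

**(ii)** Every NGFP with $g^*,\lambda^*>0$ has a unique extension to all orders, which is locally convergent and parity even. We proved that such a NGFP exists for $\alpha=1$. For $\alpha<1$ its existence is a hypothesis about the two-coupling tetrad flow alone.

**(iii)** All torsion couplings are irrelevant, with exponents known in closed form. They add no free parameter, and the Immirzi term vanishes on $\mathscr S_{\rm UV}$.

**(iv)** In the projection of [1], the poles at $\gamma=\pm1$ are absent and $f^{(+)}=f^{(-)}$ is independent of $\gamma$.

Apart from the reduction (3.2), these are statements about a single-field truncation without fermions, higher curvature terms or derivatives of the torsion. They use a cutoff that acts only on the propagating fields. We have not continued $u^*$ to large fields. We also make no claim about limits in which $u$ diverges and components of $\omega$ drop out of the quadratic action. Since fermions couple to $\omega$ through a spin current, including them is the natural next step.

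## Appendix: Contractions of the vertex $\Omega$

Let $\Omega_c$ be (4.5) with $p$ the $c$-th unit vector. We need $\sum_c\sum_{x,y}\Omega_c(x,y)^2$ over orthonormal bases. In $M_{TT}$ both $x$ and $y$ are traceless. In $M_{TS}$, $x$ is traceless and $y=\frac12\mathbb 1$.

Put $t_b=j_{aab}$, $Y^a_{mb}=j_{(mb)a}$ and $W^c_{ab}=-j_{cab}+j_{abc}+j_{bca}$. Then $\Omega_c=\Omega'_c+\Omega''_c$, with

$$\Omega'_c=W^c_{ab}[x,y]_{ab},\qquad\Omega''_c=-2\big(x_{ac}\langle Y^a,y\rangle-y_{ac}\langle Y^a,x\rangle\big).$$

We use the completeness relation $\sum_xx_{ab}x_{cd}=\frac12(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$, together with

$$W^2=3I_1+2I_2,\qquad Y^2=\tfrac12(I_1+I_2),\qquad Y^b_{ac}Y^a_{bc}=-\tfrac12Y^2.$$

The sums over all symmetric $x$ and $y$ are

$$\begin{aligned}
\textstyle\sum\Omega'^2&=6W^2=18I_1+12I_2,\\
\textstyle\sum\Omega''^2&=8\big(\tfrac52Y^2-Y^b_{ac}Y^a_{bc}\big)=12(I_1+I_2),\\
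\textstyle\sum\Omega'\Omega''&=-4\big(W^c_{an}Y^a_{cn}+W^c_{cn}Y^a_{an}\big)=-4(I_1+I_2+I_3).
\end{aligned}$$

Hence $M_{TT}+2M_{TS}=22I_1+16I_2-8I_3$.

Next, $\Omega_c(x,\frac12\mathbb 1)=x_{mb}\big(Y^c_{mb}-\delta_{c(b}t_{m)}\big)$. The bracket is traceless in $m,b$, and its square is $M_{TS}=\frac12(I_1+I_2+7I_3)$. In the basis (2.2),

$$M_{TT}=21\,O_1+15\,O_3,\qquad M_{TS}=\tfrac32O_1+2\,O_2-\tfrac32O_3.\tag{A.1}$$

As a check, take $j_{112}=-j_{121}=1$, so that $(I_1,I_2,I_3)=(2,1,1)$. Directly from (4.5),

$$\Omega_1=-4\sum_{c=2}^4x_{1c}\wedge x_{2c},\qquad\Omega_2=2\,x_{11}\wedge x_{22},\qquad\Omega_c=2(x_{1c}\wedge x_{12}+x_{11}\wedge x_{2c})\quad(c=3,4).$$

The squared norms add up to $32+8+6+6=52$, as required.

The same vertices determine the quadratic one-loop divergence. We recover the curvature coefficient $\frac94+\frac1{12}+\frac{10}3=\frac{17}3$ in eq. (3) of [8], but not all the $K^2$ coefficients printed there. For purely tensorial $K$ and $\gamma=\infty$ we find $9/16$ in place of $15/8$, and we have not traced the origin of the difference. Sections 6.1–6.4 and 6.6 do not use (A.1).

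## References

[1] J.-E. Daum and M. Reuter, Annals Phys. 334 (2013) 351, arXiv:1301.5135.

[2] S. Weinberg, in *General Relativity: An Einstein Centenary Survey*, eds. S. W. Hawking and W. Israel, Cambridge University Press (1979).

[3] C. Wetterich, Phys. Lett. B 301 (1993) 90.

[4] M. Reuter, Phys. Rev. D 57 (1998) 971.

[5] S. Holst, Phys. Rev. D 53 (1996) 5966.

[6] U. Harst and M. Reuter, *A new functional flow equation for Einstein-Cartan quantum gravity*, arXiv:1410.7003.

[7] D. Benedetti and S. Speziale, JHEP 06 (2011) 107, arXiv:1104.4028.

[8] D. Benedetti and S. Speziale, *Perturbative running of the Immirzi parameter*, arXiv:1111.0884.

[9] I. L. Shapiro and P. M. Teixeira, *Quantum Einstein-Cartan theory with the Holst term*, arXiv:1402.4854.

[10] C. Pagani and R. Percacci, *Quantum gravity with torsion and non-metricity*, arXiv:1506.02882.

[11] M. Reuter and G. M. Schollmeyer, *The metric on field space, functional renormalization, and metric-torsion quantum gravity*, arXiv:1509.05041.

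[12] H. Gies and A. S. Salek, *Asymptotically safe Hilbert-Palatini gravity in an on-shell reduction scheme*, arXiv:2209.10435.

[13] U. Harst and M. Reuter, JHEP 05 (2012) 005, arXiv:1203.2158.

[14] P. Donà and R. Percacci, *Functional renormalization with fermions and tetrads*, arXiv:1209.3649.

[15] C. Pagani and M. Reuter, Phys. Rev. D 95 (2017) 066002.

[16] D. F. Litim, Phys. Rev. D 64 (2001) 105007.

[17] R. Goodman and N. R. Wallach, *Symmetry, Representations, and Invariants*, Springer (2009).

[18] B. Beauzamy, E. Bombieri, P. Enflo and H. L. Montgomery, J. Number Theory 36 (1990) 219.

[19] G. Narain and R. Percacci, Class. Quantum Grav. 27 (2010) 075001; G. Narain and C. Rahmede, arXiv:0911.0394.
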